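\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ra}{\rightarrow}
\newcommand{\oa}{\diamondsuit}
\newcommand{\ca}{\overline{\diamondsuit}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calM}{\mathcal M}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\eff}{\varphi}
\newcommand{\Even}{\mathrm{Even}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\inc}{\mathtt{inc}}
\newcommand{\dec}{\mathtt{dec}}
\newcommand{\zero}{\mathtt{zero}}
\newcommand{\tick}{\mathtt{tick}}
\newcommand{\sync}{\mathtt{sync}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\high}{\mathrm{high}}

\title{How invisible are pushdown languages?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

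\maketitle

\begin{abstract}
Kopczy\'nski proved that it is undecidable whether two visibly pushdown languages
can be separated by a regular language. We strengthen this theorem in two
directions, and find the exact limit in both. First, the problem stays undecidable
when the separator may use any sublinear amount of memory, even with nondeterminism
or randomness; linear memory makes it trivial. Second, regular separability stays
undecidable when one automaton is a fixed visibly one-counter automaton, and the
stack of the other holds only its height and one marked position. This gives a
complete classification of the problem by the growth of the number of stack
contents, both for arbitrary and for well matched words.
\end{abstract}

\section{Introduction}

A finite automaton cannot check that the brackets in a word match. It can still be
useful on words with a hierarchical structure: when promised that its input belongs
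to one of two disjoint languages, it may be able to tell which. The \emph{regular
separability problem} asks whether this is possible. For context free languages the
problem is undecidable \cite{szymanski,hunt}.

In a \emph{visibly pushdown automaton} (VPDA) \cite{visibly}, the input letter
decides whether the stack grows or shrinks. Two such automata move their stacks in
step, so disjointness and inclusion become decidable. Kopczy\'nski \cite{kop} showed
that regular separability does not, even for flattened binary trees. His reduction
uses automata with the full power of a stack, and separators with constant memory.
This leaves two questions. How powerful can the separator be? How weak can the
stacks be?

In this paper, we answer both. For the first, we show that separability of flattened
binary tree languages is undecidable for \emph{every} class of separators which lies
between the regular languages and the languages of sublinear communication
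complexity. No closure or pumping property is needed. This covers deterministic,
nondeterministic and randomized streaming algorithms with $o(n)$ bits of memory.
The bound is optimal, since with $O(n)$ bits the separator can simply run one of the
two automata.

For the second question, say that a VPDA has \emph{degree} $d$ if it can reach only
$O(n^d)$ stack contents of height at most $n$. Automata of degree 0 accept regular
languages, and those of degree 1 are in essence visibly one-counter automata.
Degree 2 allows a counter with one marked position. We obtain the following
classification of regular separability.
\begin{center}
\begin{tabular}{l|ll}
allowed degrees & arbitrary words & well matched words \\ \hline
$1$ and $1$ & decidable & decidable \\
$1$ and $\geq 2$ & undecidable & decidable \\
$\geq 2$ and $\geq 2$ & undecidable & undecidable
\end{tabular}
\end{center}
The columns differ because a VPDA may read a return on the empty stack. This moves
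the zero of its counter, and a finite automaton can follow the movement modulo any
fixed number.

Several strengthenings of Kopczy\'nski's theorem are known. Boja\'nczyk \cite{boj}
extended it to separation by deterministic tree-walking automata. Bednarczyk
\cite{bed} showed that it holds for separating the XML documents of a DTD from all
other well formed documents. The closest result to our first theorem is due to
Barcel\'o, Figueira and Morvan \cite{bfm}, who proved undecidability for VPDAs which
first push and then pop. Their argument shows that the two halves of the input must
exchange an unbounded number of bits. It uses polynomially many inputs of each
length, so it cannot give more than $O(\log n)$ bits; we obtain a linear bound, for
automata of the same one-turn kind. The closest result to our second theorem is due
to Czerwi\'nski and Lasota \cite{cl}, who proved undecidability for one-counter
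automata which are not visible. There, already disjointness is undecidable.

We use several ideas from earlier work. Our reductions only distinguish accepting
machines from rejecting ones, as in \cite{hunt,cl,bfm}. Counting the reachable
configurations of a reversible machine modulo 2 is from \cite{bfm}. Our hard
communication problem is the XOR of many copies of the odd cycle game
\cite{chtw,fko}, and we analyze it by the standard spectral bound on discrepancy
\cite{kn,shaltiel}. The fillings of Section \ref{sec:weak} are a simple relative of
the paddings of \cite{kop}. The decidability proofs, which show that the degrees
cannot be lowered, start from the regular approximation of a counter in \cite{cl}.

\section{Preliminaries}

See \cite{hu79} for automata theory and \cite{kn} for communication complexity.

A language $S$ \emph{separates} $K$ from $L$ if $K \subseteq S$ and
$S \cap L = \emptyset$. We call $K$ and $L$ \emph{separable} if some regular language
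separates them.

Following \cite{kop}, a \emph{binary flattened tree grammar} (BFG) over $\Sigma$ is a
context free grammar with terminals $\Sigma \cup \{\oa,\ca\}$, whose productions have
the forms $N \ra x$ with $x \in \Sigma$, $N \ra \oa\ca$, and $N \ra \oa N_1 N_2 \ca$.

The alphabet of a VPDA is partitioned into \emph{calls}, \emph{returns} and
\emph{internal} letters. On a call, the automaton pushes one symbol. On a return, it
pops one symbol and sees it, or sees that the stack is empty and leaves it so. On an
internal letter it only changes its state. It starts with the empty stack, and accepts
by final state. For a fixed partition, VPDAs can be determinized, are effectively
closed under Boolean operations, and have decidable emptiness. Every formula of
monadic second order logic with the call--return matching relation can be translated
into a VPDA \cite{visibly}.

The \emph{effect} $\eff(w)$ of a word is its number of calls minus its number of
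returns. The \emph{level} of a position is the effect of the prefix before it. A word
is \emph{well matched} if its effect is 0 and no prefix has negative effect; its
\emph{height} is then the greatest effect of a prefix.

\begin{definition}
A language $S \subseteq \Sigma^*$ is \emph{cheap} if the problem of deciding whether
$xy \in S$, where one player holds $x \in \Sigma^n$ and the other holds
$y \in \Sigma^n$, has communication complexity $o(n)$ in at least one of these
models: nondeterministic, co-nondeterministic, or randomized with public coins and
error at most $1/3$.
\end{definition}

\begin{definition}
For an integer $d$, a VPDA has \emph{degree} $d$ if the number of its reachable stack
contents of length at most $n$ is $O(n^d)$. Every VPDA has degree $\infty$.
\end{definition}

\begin{problem}[$\calC$-SEPARABILITY] {\ }

{\bf INPUT} Two BFGs which generate disjoint languages $K$ and $L$

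{\bf OUTPUT} Does some language from the class $\calC$ separate $K$ from $L$?
\end{problem}

\begin{problem}[$(d_1,d_2)$-SEPARABILITY] {\ }

{\bf INPUT} Two VPDAs of degrees $d_1$ and $d_2$, over the same partitioned alphabet,
which accept disjoint languages $K$ and $L$

{\bf OUTPUT} Are $K$ and $L$ separable?
\end{problem}

Since disjointness is decidable, assuming it does not affect the decidability of
these problems. The theorem of \cite{kop} is that the first problem is undecidable
when $\calC$ is the class of regular languages, and hence so is the second for
$d_1=d_2=\infty$. We prove two theorems.

\begin{theorem}\label{thm:strong}
Let $\calC$ be any class of cheap languages which contains all regular languages.
Then {\bf $\calC$-SEPARABILITY} is undecidable, even when the first grammar is fixed.
\end{theorem}

\begin{theorem}\label{thm:weak}
Let $1 \leq d_1 \leq d_2 \leq \infty$.
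\begin{enumerate}
\item[(a)] {\bf $(d_1,d_2)$-SEPARABILITY} is decidable iff $d_2=1$.
\item[(b)] Its restriction to automata which accept only well matched words is
decidable iff $d_1=1$.
\end{enumerate}
The undecidable cases remain so when both automata are deterministic and the first
one is fixed.
\end{theorem}

All our reductions rest on the classical fact that accepting and rejecting machines
are \emph{recursively inseparable}: no decidable set contains all of the former and
none of the latter \cite{rogers}. Here, rejecting means halting without accepting.
This holds for the inputs of a fixed universal Turing machine and, by \cite{minsky},
for two-counter machines started with zero counters.

\section{Proof for powerful separators}\label{sec:strong}

We prove Theorem \ref{thm:strong}. The idea is to add an edge from the accepting
configurations back to the initial one. A rejecting run remains a path, while an
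accepting run becomes a cycle. Two players then hold neighboring vertices in many
copies of this graph, and must find the parity of the number of new edges between
them.

Fix a deterministic Turing machine $U$ whose accepted and rejected inputs are
recursively inseparable. It has one tape, infinite to the right, and it never moves
off the left end. Its initial state is not accepting.

A \emph{snapshot} is a triple $(e,h,c)$, where $e$ is an input, $h$ is any word over
the set of transitions of $U$, and $c$ is any configuration. We write it as a word
with three tracks. It is \emph{accepting} if $c$ is. Let
\[ (e,h,c) \ra (e,h\theta,c') \]
if the transition $\theta$ leads from $c$ to $c'$. The relation $\ra$ is a partial
function. It is also injective, because $\theta$ and $c'$ determine $c$; this is the
history trick of \cite{bennett}. Let $s_e$ be the snapshot with input $e$, empty $h$,
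and the initial configuration on $e$. It has no predecessor.

A \emph{frame} is a word $\# s \square^i$, where $s$ is a snapshot, $i \geq 0$, and
$\#,\square$ are fresh letters. A pair of frames of equal length, holding $s$ and $s'$,
is \emph{legal} if one of the following mutually exclusive conditions holds:
\begin{itemize}
\item $s=s'$;
\item $s \ra s'$;
\item $s$ is accepting, and $s'=s_e$ for the input $e$ of $s$. Such a pair is a
\emph{reset}.
\end{itemize}
Consider the pairs of words $(f_1 \ldots f_r,\ f'_1 \ldots f'_r)$ in which each
$(f_j,f'_j)$ is a legal pair of frames. Let $\Even$ consist of those with an even
number of resets. Let $\Odd_e$ consist of those with an odd number of resets, in which
all snapshots have input $e$. These relations are disjoint, and $\Even$ does not
depend on $e$.

We flatten a pair of words $(x_1 \ldots x_n,\ y_1 \ldots y_n)$, where $x_i,y_i$ are
letters, to
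\begin{equation}\label{flat}
\oa x_1 \oa \;\ldots\; \oa x_n \oa \;\; \oa\,\ca \;\;
y_n \ca\,\ca \;\ldots\; y_1 \ca\,\ca .
\end{equation}
Each half of (\ref{flat}) has length $3n+1$, and depends on only one of the two words.
Let $K$ and $L_e$ be the flattenings of $\Even$ and $\Odd_e$.

\begin{lemma}
The language $K$ is generated by a BFG, and a BFG for $L_e$ can be computed from $e$.
\end{lemma}

\begin{proof}
Both relations are recognized by finite automata which read the pairs $(x_i,y_i)$.
Indeed, to check $s \ra s'$ it is enough to guess $\theta$ and verify one local change
on each of two tracks; the other conditions are checked letter by letter. Take a
non-terminal $N_p$ for each state $p$ of such an automaton, and start from the initial
state. For a transition from $p$ to $q$ on $(x,y)$, use the productions
\[ N_p \ra \oa T_x N_{q,y} \ca, \qquad N_{q,y} \ra \oa N_q T_y \ca, \qquad
T_x \ra x, \qquad T_y \ra y. \]
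For each final state $p$, add $N_p \ra \oa\ca$.
\end{proof}

\begin{lemma}\label{lem:rej}
If $U$ rejects $e$, then $K$ and $L_e$ are separable.
\end{lemma}

\begin{proof}
The set $F$ of snapshots reachable from $s_e$ is finite, and has no accepting element.
If $s \ra s'$, then $s \in F$ iff $s' \in F$, since $\ra$ is injective and $s_e$ has
no predecessor. A reset with input $e$ has exactly one of its snapshots in $F$. Hence,
when all snapshots have input $e$, the number of resets has the same parity as the
total number of frames, in both words, which hold an element of $F$.

A finite automaton reading (\ref{flat}) can check that all snapshots have input $e$
and that this total is odd. It accepts every word of $L_e$ and no word of $K$.
\end{proof}

\begin{lemma}\label{lem:acc}
If $U$ accepts $e$, then no cheap language separates $K$ from $L_e$.
\end{lemma}

This proves Theorem \ref{thm:strong}. Indeed, by Lemmas \ref{lem:rej} and
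\ref{lem:acc}, the set of those $e$ for which $\calC$ contains a separator includes all
rejected inputs and no accepted one, so it is undecidable.

\begin{proof}[Proof of Lemma \ref{lem:acc}]
Write the snapshots of the accepting run as frames $z_0,\ldots,z_{k-1}$ of a common
length $\ell$; here $k \geq 2$. Identify $u \in \bbZ_k^r$ with the word
$z_{u_1} \ldots z_{u_r}$. Let $\mu$ be the uniform distribution on the $(2k)^r$ pairs
$(u,v)$ with $v-u \in \{0,1\}^r$. Every such pair belongs to $\Even$ or to $\Odd_e$.
Its resets are the coordinates with $(u_j,v_j)=(k-1,0)$.

Let $P$ be the $k \times k$ matrix with $P_{i,i+1}=1$ for $0 \leq i<k-1$, with
$P_{k-1,0}=-1$, and with zeros elsewhere. The entry of $(I+P)^{\otimes r}$ at $(u,v)$
is 0 outside the support of $\mu$. On the support, it is $1$ for pairs in $\Even$ and
$-1$ for pairs in $\Odd_e$.

The matrix $P$ is orthogonal and $P^k=-I$. So $I+P$ is normal, and its eigenvalues have
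the form $1+\lambda$ with $\lambda^k=-1$. Its operator norm is therefore at most
$2\rho$, where $\rho=\cos(\pi/(2k))<1$. For every rectangle $Z = X \times Y$ with
$X,Y \subseteq \bbZ_k^r$, we get
\begin{equation}\label{disc}
\bigl|\mu(Z \cap \Even)-\mu(Z \cap \Odd_e)\bigr|
= \frac{|\mathbf 1_X^{T} (I+P)^{\otimes r} \mathbf 1_Y|}{(2k)^r}
\leq \frac{(2\rho)^r k^r}{(2k)^r} = \rho^r .
\end{equation}
In particular, both $\Even$ and $\Odd_e$ have measure at least $(1-\rho^r)/2$.

Suppose that a separator has a protocol of cost $c$ for halves of length $3\ell r+1$.
A nondeterministic protocol covers the pairs in $\Even$ by at most $2^c$ rectangles
disjoint from $\Odd_e$. By (\ref{disc}),
\begin{equation}\label{cover}
2^c \rho^r \geq (1-\rho^r)/2 .
\end{equation}
The co-nondeterministic case is symmetric. In a randomized protocol we can fix the
coins so that the error under $\mu$ is at most $1/3$. The resulting protocol
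partitions the inputs into at most $2^c$ rectangles, with a constant answer on each.
Its success probability exceeds its error probability by at least $1/3$, so
(\ref{disc}) gives $2^c\rho^r \geq 1/3$. In all three cases $c=\Omega(r)$. As $k$ and
$\ell$ do not depend on $r$, the separator is not cheap.
\end{proof}

\section{Proof for weak stacks}\label{sec:weak}

We prove the undecidability claims of Theorem \ref{thm:weak}. It is enough to treat
degrees $(2,2)$ for well matched words, and degrees $(1,2)$ for arbitrary words.

A \emph{two-counter machine} $M$ is a finite graph whose edges carry instructions
$\inc_i$, $\dec_i$, $\zero_i$, for $i=1,2$. The accepting and the rejecting state have
no outgoing edges. Any other state has either one edge $\inc_i$, or two edges $\dec_i$
and $\zero_i$. The instruction $\dec_i$ is \emph{executable} when counter $i$ is
positive, $\zero_i$ when it is zero, and $\inc_i$ always. The \emph{run} follows the
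executable edges from the initial state. We assume that it clears both counters before
accepting. An \emph{accepting path} is any path from the initial to the accepting
state, executable or not.

Let $a$ be a call and $b$ a return. Take a word $\sigma_1 \ldots \sigma_k$ over other
letters, and integers $H_1,\ldots,H_k$. For a large $N$, the \emph{filling} of this
word with \emph{levels} $H_1,\ldots,H_k$ is
\[ g_0 \sigma_1 g_1 \ldots \sigma_k g_k, \qquad \text{where }
g_j = a^{N-H_j-\eff(\sigma_j)}\, b^{N-H_{j+1}}, \]
and $H_0=\eff(\sigma_0)=H_{k+1}=0$. Thus $\sigma_j$ occurs at level $H_j$, and between
two such letters the level rises to $N$ and then falls.

\begin{lemma}\label{lem:fill}
Suppose that for every $m \geq 1$ there are a word and two sequences of levels,
congruent modulo $m$, whose fillings belong to $K$ and to $L$ respectively for all
large $N$. Then $K$ and $L$ are not separable.
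\end{lemma}

\begin{proof}
Given a regular language, choose $m$ so that $a^m$ and $b^m$ are idempotent in its
syntactic monoid. For large $N$, the corresponding exponents in the two fillings are
at least $m$ and congruent modulo $m$. So the language contains both fillings or
neither.
\end{proof}

A \emph{marker automaton} has some \emph{distinguished} letters, other than $a$ and $b$:
a call $\inc$, a return $\dec$, an internal letter $\zero$, and possibly further
internal letters. Its stack has the form $\gamma^c\delta^j$, and we call $c$ its
\emph{counter}. It works as follows.
\begin{itemize}
\item Distinguished letters are allowed only when $j=0$. The letter $\inc$ pushes
$\gamma$, the letter $\dec$ must pop $\gamma$, and $\zero$ requires $c=0$.
\item Every other call pushes $\delta$, and every other return must pop $\delta$.
\item It accepts iff the stack is empty at the end.
\end{itemize}
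By marking the lowest $\gamma$ and the lowest $\delta$, it always knows whether $c=0$
and whether $j=0$. So it is a deterministic VPDA of degree 2, and it accepts only well
matched words.

Suppose that the distinguished letters of $\sigma_1 \ldots \sigma_k$ form an executable
sequence which leads the counter from 0 to 0. Let $c_j$ be the counter before
$\sigma_j$. Then the marker automaton accepts every filling whose levels satisfy
\begin{equation}\label{levels}
H_j=c_j \ \text{ if $\sigma_j$ is distinguished}, \qquad H_j>c_j \ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{lem:22}
Separability of a fixed language of a marker automaton from a given well matched
language of a deterministic VPDA of degree 2 is undecidable.
\end{lemma}

\begin{proof}
The alphabet consists of $a$, $b$ and the six instructions, where $\inc_i$ is a call,
$\dec_i$ is a return and $\zero_i$ is internal. Let $B_i$ be the marker automaton with
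distinguished letters $\inc_i,\dec_i,\zero_i$. Let $K=L(B_1)$. Given $M$, let $L$
consist of those words of $L(B_2)$ which spell an accepting path of $M$ after erasing
$a$ and $b$.

Suppose that $M$ rejects after $T$ steps. Let $S$ consist of the words whose first $T$
instructions, or all of them if there are fewer, are executable as far as counter 1 is
concerned. This is a regular language containing $K$. In a word of $S \cap L$ these
instructions are executable for both counters, so they follow the run. Then either the
run accepts, or the path leaves the rejecting state. Both are impossible, so $S$ is a
separator.

Suppose that $M$ accepts, with the run $\sigma_1 \ldots \sigma_k$. Let $h_j$ be the
value, just before $\sigma_j$, of the counter on which $\sigma_j$ acts. Given $m$, use
for $B_i$ the level $h_j$ if $\sigma_j$ acts on counter $i$, and $h_j+mk$ otherwise.
Both sequences satisfy (\ref{levels}), and they are congruent modulo $m$. By Lemma
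\ref{lem:fill}, $K$ and $L$ are not separable.
\end{proof}

An automaton of degree 1 cannot keep a counter of its own in this way. Instead, we use
the number of returns which it has read on the empty stack. This number never
decreases and is known only modulo $m$, but this is enough for multiplication.

\begin{lemma}\label{lem:12}
Separability of a fixed language of a deterministic VPDA of degree 1 from a given
language of a deterministic VPDA of degree 2 is undecidable.
\end{lemma}

\begin{proof}
The calls are $a,\inc$, the returns are $b,\dec,\tick$, and the internal letters are
$\zero,\sync$. Let $K$ consist of the words in which $\tick$ and $\sync$ are read only
on the empty stack, while $b$ and $\dec$ are read only on a nonempty stack. A
deterministic VPDA of degree 1 checks this. Let $B$ be the marker automaton with
distinguished letters $\inc,\dec,\zero,\sync$.

As in \cite{minsky}, we encode two counters as the exponents of $p_1=2$ and $p_2=3$.
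For an accepting path $\sigma_1 \ldots \sigma_k$ of $M$, let $(\alpha_j,\beta_j)$ be
$(p_i,1)$, $(1,p_i)$ or $(1,1)$ when $\sigma_j$ is $\inc_i$, $\dec_i$ or $\zero_i$,
respectively. Consider the words
\begin{equation}\label{skel}
\inc\ \tick^q\ \sync\ \ w_1 \ldots w_k\ \ \dec^{v_k},
\end{equation}
where
\[ w_j = (\dec\ \tick^{\alpha_j+1})^{v_{j-1}}\ \zero\
(\inc\ \tick^{\beta_j-1})^{v_j}\ \sync . \]
Here $q \geq 0$, $v_0=1$, all $v_j$ are positive, and $p_i \nmid v_{j-1}$ whenever
$\sigma_j=\zero_i$. Let $L$ consist of those words of $L(B)$ which have the form
(\ref{skel}), for some accepting path, after erasing $a$ and $b$. The counter of $B$
already forces the two exponents called $v_j$ to agree, and the remaining conditions
are regular. So we can compute a deterministic VPDA of degree 2 for $L$.

Let $S_m$ be the regular language of words in which, at every $\sync$, the level plus
the number of earlier ticks is divisible by $m$. In a word of $K$ this sum is the
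height of the stack, so $K \subseteq S_m$. In a word of $L$ the letters $\sync$ are at
levels $v_0,\ldots,v_k$, and $w_j$ contains $(\alpha_j+1)v_{j-1}+(\beta_j-1)v_j$ ticks.
Hence such a word belongs to $S_m$ iff
\begin{equation}\label{cong}
q \equiv -1 \quad\text{and}\quad \alpha_j v_{j-1}+\beta_j v_j \equiv 0 \pmod m
\quad\text{for } j=1,\ldots,k.
\end{equation}

Suppose that $M$ rejects after $T$ steps. Take $m=6^{T+1}$, and assume that a word of
$L$ satisfies (\ref{cong}). We show by induction on $j \leq \min(k,T)$ that
$\sigma_1 \ldots \sigma_j$ is a prefix of the run, and that the exponent of $p_i$ in
$v_j$ is the value of counter $i$ after this prefix. This is true for $j=0$. In the
inductive step, the exponent of $p_i$ in $\alpha_j v_{j-1}$ is at most $j \leq T$. By
(\ref{cong}), it equals the exponent of $p_i$ in $\beta_j v_j$. So the exponents change
as $\sigma_j$ prescribes, and in particular a decremented counter was positive. A
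tested counter was zero by the definition of $L$. Thus $\sigma_j$ is executable, which
completes the induction. As in Lemma \ref{lem:22}, this contradicts rejection. Hence
$S_m$ is a separator.

Suppose that $M$ accepts. We apply Lemma \ref{lem:fill}, where we may assume that
$6 \mid m$. Take the run as the accepting path, and let $x_j,y_j$ be the counters after
$j$ steps. Put $q=m-1$ and $v_0=1$, and choose positive
\[ v_j \equiv (-1)^j\, 2^{x_j} 3^{y_j} \pmod m . \]
Then (\ref{cong}) holds, and so do the conditions $p_i \nmid v_{j-1}$. For a position
of the word (\ref{skel}), let $c$ be the counter of $B$ before it, and let $n$ be the
number of earlier ticks. Choose the levels as follows.
\begin{center}
\begin{tabular}{l|ll}
letter & level for $K$ & level for $L$ \\ \hline
$\inc,\dec,\zero$ & $c+m$ & $c$ \\
$\sync$ & $-n$ & $c$ \\
$\tick$ & $-n$ & any $H>c$ with $H \equiv -n \pmod m$
\end{tabular}
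\end{center}
The two sequences are congruent modulo $m$; at $\sync$ this follows from (\ref{cong}).
The second filling is in $L$ by (\ref{levels}). In the first, the height of the stack
is the level plus $n$. It is zero at $\tick$ and $\sync$, positive at the other
letters of (\ref{skel}), and no run of $b$'s would take it below zero. So the first
filling is in $K$, and the languages are not separable.
\end{proof}

\section{Why not weaker stacks?}

It remains to prove the two decidable cases of Theorem \ref{thm:weak}. We begin with
the approximation of a counter from \cite{cl}, in the form that we need.

An \emph{$m$-ascent} is a word of effect $m$ whose proper prefixes have effects in
$[0,m)$. An \emph{$m$-descent} is a word of effect $-m$ whose proper suffixes have
effects in $(-m,0]$. A word is \emph{$m$-steep} if it begins with an $m$-ascent and
ends with an $m$-descent. These two cannot overlap, as their common part would have
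both a positive and a negative effect. Let $D_m$ consist of all well matched words,
and all $m$-steep words with effect divisible by $m$. If $m \mid m'$, then
$D_{m'} \subseteq D_m$.

The \emph{$m$-counter} is a nondeterministic automaton with states
$\bbZ_m \times \{\low,\high\}$. Calls add 1, returns subtract 1, and internal letters
do nothing. The mode is preserved, with three exceptions: a call from $(m-1,\low)$
leads to $(0,\high)$, a return from $(0,\high)$ may lead to either mode, and no return
is allowed from $(0,\low)$. The words which lead from $(0,\low)$ to itself are exactly
those of $D_m$. To see this, cut a run where it first enters and last leaves the high
mode, and note that a well matched word of height at least $m$ is $m$-steep.

\begin{lemma}\label{lem:pump}
Let $\eta$ be a morphism into a finite monoid $\calM$, and let $n=|\calM|!$. Let $w$ be
$n$-steep, let $r \equiv \eff(w) \pmod n$, and let $m \geq 1$. By repeating factors of
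$w$ we can obtain an $m$-steep word $w'$ with $\eta(w')=\eta(w)$ and $\eff(w')=r$,
which is well matched if $r=0$.
\end{lemma}

\begin{proof}
Write $w=xyz$, with an $n$-ascent $x$ and an $n$-descent $z$. Among the shortest
prefixes of $x$ of effects $0,\ldots,|\calM|$, two have the same image. Repeating the
factor between them preserves $\eta(x)$, creates no prefix of negative effect, and can
make $\eff(x)$ any positive multiple of $n$. The same applies symmetrically to $z$.
Choose both multiples large, so that the total effect is $r$. If $r=0$, the prefixes
which end in $y$ have nonnegative effect because $\eff(x)$ is large, and those which
end in $z$ because the remaining suffix has effect at most 0.
\end{proof}

We may assume that accepting runs end with the empty stack. For well matched languages
this is already so. Otherwise, take a fresh return $b$, and in both languages replace
each word $w$ with all the words $wb^j$ which leave the stack empty. The degrees do not
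change. If $S$ separates the old languages, then $Sb^*$ separates the new ones. If a
regular $S'$ separates the new ones, and $b^\omega$ is idempotent in its syntactic
monoid, then $\{w : wb^\omega \in S'\}$ separates the old ones.

Let $[$ and $]$ be fresh internal letters. A \emph{bracketed word} has the form
$u_0[w_1]u_1 \ldots [w_k]u_k$, with no other brackets. The words $w_i$ are its
\emph{blocks}.

\begin{lemma}\label{lem:normal}
Given a VPDA of degree 1 for $K$, we can compute $t \geq 1$ and a regular language $R$
of bracketed words, such that $K$ is obtained by erasing the brackets from those words
of $R$ whose blocks are all well matched. If $K$ is well matched, we can also ensure
that $\eff(u_0 \ldots u_{i-1})=t$ for every word of $R$ and every $1 \leq i \leq k$.
\end{lemma}

\begin{proof}
The set of reachable stack contents of a pushdown automaton is effectively regular
\cite{buchi}. A regular language with $O(n)$ words of length at most $n$ is a finite
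union of sets of the form $xy^*z$ \cite{syzs}. We find such sets $P_1,\ldots,P_s$ by
exhaustive search. Each has at most one word of each length, so a stack content is
described by an index $i$ and its height $h$.

For every stack symbol $\gamma$, the set of lengths of words in $P_i\gamma \cap P_j$ is
effectively ultimately periodic. Hence we can compute $t,p \geq 1$ such that the
possible changes of the state and the index depend on $h$ only through $\min(h,t)$ and
$h \bmod p$.

The finite automaton for $R$ simulates these changes. Outside the blocks it stores $h$
exactly, and demands $[$ as soon as a call makes $h=t$. Inside a block it assumes
$h \geq t$, and stores $h \bmod p$. After $]$ it resumes from $h=t$ and demands a
return. It accepts in a final state with $h=0$. When the blocks are well matched, the
simulation is exact. Conversely, every accepting run is obtained by bracketing its
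maximal parts with $h \geq t$. For the last claim, forbid returns at $h=0$.
\end{proof}

Call a bracketed word \emph{$m$-good} if all its blocks are in $D_m$. Let $K_m$ be
obtained by erasing the brackets from the $m$-good words of $R$. This is a regular
language which contains $K$.

\begin{lemma}\label{lem:approx}
Let $K$ be accepted by a VPDA of degree 1. Then $K$ and $L$ are inseparable iff
$K_m \cap L \neq \emptyset$ for all $m$. If $L$ is also accepted by a VPDA of degree 1,
they are inseparable iff $K_m \cap L_m \neq \emptyset$ for all $m$.
\end{lemma}

\begin{proof}
Let $S \supseteq K$ be regular. Take $\eta$ which recognizes both $R$ and the preimage
of $S$ under erasing the brackets. With $n$ as in Lemma \ref{lem:pump}, every block in
$D_n$ can be replaced with a well matched block of the same image. So
$K_m \subseteq S$ for all multiples $m$ of $n$. Applying this to a separator, and in
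the second claim also to its complement and $L$, makes the intersection empty.
Conversely, if the intersection is empty, then $K_m$ is a separator.
\end{proof}

Both conditions pass from $m$ to its divisors. It is therefore enough to check them
for all large multiples of any fixed number.

\begin{lemma}
Separability of well matched languages $K$ and $L$ is decidable when $K$ is given by a
VPDA of degree 1, and $L$ by an arbitrary VPDA.
\end{lemma}

\begin{proof}
Take $t$ and $R$ from Lemma \ref{lem:normal}. Let $A$ be a VPDA, with states $Q$, for
the words of $R$ which belong to $L$ after erasing the brackets. All these words are
well matched. We must decide whether $A$ accepts an $m$-good word for all large $m$.

The \emph{scope} of an opening bracket is the longest well matched factor which starts
just after it. The scope of a closing bracket is the longest one which ends just
before it. We claim that a word of $L(A)$ is $m$-good iff
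\begin{enumerate}
\item[(i)] every bracket is at a level congruent to $t$ modulo $m$, and
\item[(ii)] every scope contains a bracket or has height at least $m$.
\end{enumerate}
By Lemma \ref{lem:normal}, (i) says that the effects of all blocks are divisible by
$m$. If a block is well matched, each of its two scopes contains the other bracket. If
it is $m$-steep, both scopes have height at least $m$. Conversely, assume (i) and (ii),
and let $w$ be a block which is not well matched. If the scope of its opening bracket
contains a bracket, then $w$ is a prefix of this scope, so it has no prefix of negative
effect and $\eff(w) \geq m$. Otherwise the scope is a prefix of $w$ of height at least
$m$. In both cases $w$ begins with an $m$-ascent. Symmetrically, it ends with an
$m$-descent. This proves the claim.

Next we remove $m$ from (ii). Add to $A$ a transition from $p$ to $q$ on a new internal
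letter $\spadesuit$ whenever some well matched word without brackets, of height greater
than $|Q|^2$, leads from $p$ to $q$. This is decidable. In such a run two nested well
matched factors have the same pair of end states, so by pumping there are such words
of arbitrarily large height. Now restrict the automaton to words in which every scope
contains a bracket or $\spadesuit$. This condition is definable in monadic second order
logic, so we obtain a VPDA $A'$.

For $m>|Q|^2$, the automaton $A$ accepts an $m$-good word iff $A'$ accepts a word
satisfying (i). In one direction, replace each $\spadesuit$ with a word of height at
least $m$. In the other, replace each scope without brackets with $\spadesuit$. These
scopes are disjoint: within a block, one ends before the first unmatched return, and
the other begins after the last unmatched call.

Finally, let $X$ be a set of pairs of states of $A'$. Let $F(X)$ be the reflexive
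transitive closure of the set of pairs $(p,q)$ such that either
\begin{itemize}
\item an internal letter other than a bracket leads from $p$ to $q$, or
\item for some $(p',q') \in X$, a call leads from $p$ to $p'$ and a return leads from
$q'$ to $q$, with the same stack symbol.
\end{itemize}
Define $G(X)$ in the same way, but allow brackets. For $j \in \bbZ_m$, let $X_j$ be the
set of pairs connected by a well matched word which satisfies (i) when started at
level $j$. By induction on height, these sets are the least solution of
\[ X_t=G(X_{t+1}), \qquad X_j=F(X_{j+1}) \ \text{ for } j \neq t. \]
So for $m>t$, the set $X_t$ is the least fixed point of $G \circ F^{m-1}$, and
$X_0=F^t(X_t)$. Thus, whether $A'$ accepts a word satisfying (i) depends only on the
map $F^{m-1}$. The powers of a map on a finite set form an effectively ultimately
periodic sequence, so we can check all large $m$.
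\end{proof}

\begin{lemma}
Separability is decidable when both $K$ and $L$ are given by VPDAs of degree 1.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:normal} to $K$ with brackets $[_1,]_1$, and to $L$ with brackets
$[_2,]_2$. Let $A$ be a DFA for the words with both kinds of brackets which belong to
each of the two resulting languages when the other kind is erased. By Lemma
\ref{lem:approx}, we must decide whether for every $m$ the automaton $A$ accepts a word
which is $m$-good for both kinds. This is checked by two $m$-counters, and we will
show that one head can simulate both.

An \emph{overlap} is a factor between two consecutive brackets which lies in blocks of
both kinds. It follows an opening bracket and precedes a closing one. In an $m$-good
word it is thus a prefix of a word of $D_m$, so either it begins with an $m$-ascent, or
all its prefixes have effects in $[0,m)$. Likewise, either it ends with an $m$-descent,
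or all its suffixes have effects in $(-m,0]$. It cannot have only the ascent: its
effect would be at most 0, so the suffix after the ascent would have effect at most
$-m$. By symmetry it cannot have only the descent. Hence every overlap in an $m$-good
word is $m$-steep, or is well matched of height less than $m$.

Take $n$ from Lemma \ref{lem:pump} for the transition monoid of $A$. Extend $A$ with
letters $\circ$ and $\star_r$, for $r \in \bbZ$. Add a transition from $p$ to $q$ on
$\circ$ if a well matched word without brackets leads from $p$ to $q$. Add one on
$\star_r$ if an $n$-steep word without brackets, of effect congruent to $r$ modulo $n$,
does so. These transitions are computable. A \emph{sketch} is an accepted word in which
every overlap is a single new letter, and new letters occur nowhere else. In the
$m$-counter, let $\circ$ do nothing, and let $\star_r$ add $r$ and choose either mode.
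A sketch is \emph{$m$-good} if every block leads from $(0,\low)$ to itself.

Let $n \mid m$. An $m$-good sketch gives an $m$-good word of $L(A)$. Indeed, replace
$\circ$ with a well matched word, which can lead from any state of the $m$-counter to
itself. Using Lemma \ref{lem:pump}, replace $\star_r$ with an $m$-steep word of effect
$r$. Its ascent allows the counter to enter the high mode from any state, and its
descent allows it to finish in either mode.

Conversely, a $2m$-good word gives an $m$-good sketch. Replace each $m$-steep overlap
of effect $r$ with $\star_r$, and every other overlap with $\circ$. In a block which
was well matched, the counter follows the exact effect, and is low iff the effect is
less than $m$. In a block which was $2m$-steep, it follows the exact effect until this
reaches $m$ or a letter $\star_r$ is met. One of these happens within the $2m$-ascent,
because $\circ$ hides a rise of less than $m$. We do the same backwards from the end of
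the block, and stay in the high mode in between.

So it suffices to decide whether an $m$-good sketch exists for every multiple $m$ of
$n$. Outside the overlaps, at most one counter is in use. Suppose that counter $i$ has
value $x$ when a block of the other kind $j$ opens. There are four cases.
\begin{itemize}
\item $[_j \circ\, ]_j$: counter $i$ continues unchanged.
\item $[_j \star_r\, ]_j$: we need $r \equiv 0 \pmod m$; counter $i$ continues from $x$,
in either mode.
\item $[_j \circ\, ]_i$: counter $i$ must be in $(0,\low)$; counter $j$ continues from
$(0,\low)$.
\item $[_j \star_r\, ]_i$: we need $r \equiv -x \pmod m$; counter $j$ continues from
$-x$, in either mode.
\end{itemize}
Whether $A$ has a suitable transition between two given states depends only on
$x \bmod n$.

Place a head on the cycle $\bbZ_m$. Keep it at $x$ when counter 1 is in use with value
$x$, at $-x$ when counter 2 is, and at 0 when neither is. In all four cases the head
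stays in place, and on other letters it moves by at most one step. Thus an $m$-good
sketch can be guessed by a finite automaton, independent of $m$, which moves this head,
sees when it is at 0, and remembers its position modulo $n$. This amounts to a two-way
nondeterministic automaton on a unary word of length $m$. Such automata accept
effectively regular languages \cite{hu79}, so we can decide whether all positive
multiples of $n$ are accepted.
\end{proof}

This completes the proof of Theorem \ref{thm:weak}.

\section{Conclusion}

By Theorem \ref{thm:strong}, separability of BFG languages is undecidable when the
separator is any of the following:
\begin{itemize}
\item A deterministic, nondeterministic or bounded-error randomized streaming
algorithm, possibly non-uniform, with $p(n)$ passes and $s(n)$ bits of memory, where
$p(n)s(n)=o(n)$. The players exchange the memory whenever the middle is crossed.
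\item A real-time nondeterministic automaton with any number of counters and zero
tests. Its configuration takes $O(\log n)$ bits.
\item A nondeterministic Turing machine with a two-way input head and work space
$o(\log n)$. It has $n^{o(1)}$ memory states, and the first player can send the
reachability relation which the first half induces on them.
\end{itemize}

The proof also gives a quantitative form of the theorem of \cite{bfm} on coloring
automatic graphs. Join $u$ and $u'$ by an edge if $(u,v) \in \Even$ and
$(u',v) \in \Odd_e$ for some $v$. If $U$ rejects $e$, the parity of the number of
frames holding a snapshot reachable from $s_e$ is a regular 2-coloring. If $U$ accepts
$e$, each color class, together with its partners in $\Even$, spans a rectangle
disjoint from $\Odd_e$. By the argument for (\ref{cover}), the words of length $\ell r$
then need $2^{\Omega(r)}$ colors. So regular 2-colorability is recursively inseparable
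from exponential growth of the chromatic number.

Two refinements are not settled here. The separator in Lemma \ref{lem:rej} counts
modulo 2, and we do not know whether Theorem \ref{thm:strong} holds when $\calC$ is only
required to contain the star-free languages. Also, the instances of Section
\ref{sec:weak} are not flattened binary trees, and the thresholds of Theorem
\ref{thm:weak} may be different for those.

\end{document}
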